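# Almost sure norm inflation for the two-dimensional periodic nonlinear Schrödinger equation with the quadratic nonlinearity $|u|^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Schrödinger equation on $\mathbb T^2$ with nonlinearity $P_{\neq0}|u|^2$, whose initial data is a derivative of order $\alpha$ of the Gaussian free field. R. Liu (2022) proved almost sure local well-posedness for $\alpha<\frac12$ and divergence of the second Picard iterate for $\alpha\ge\frac34$, leaving the range in between open. We show that the threshold is $\frac12$. For $\frac12<\alpha<1$, the solutions with data truncated at frequency $N$ almost surely exist up to a time $T_N\sim N^{1-2\alpha}\log N$, and at that time each of their non-zero Fourier modes grows like a power of $N$. We find the profile of this instability explicitly. For every $\alpha\ge\frac12$, including the endpoint, we also show that the third Picard iterate diverges.

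## 1. Introduction

### 1.1. Quadratic NLS with random initial data

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, we study the quadratic nonlinear Schrödinger equation (NLS)
$$
i\partial_tu+\Delta u=P_{\ne0}|u|^2, \tag{1.1}
$$
where $P_{\neq0}$ subtracts the spatial mean. The initial data is
$$
u_0^\omega=\sum_{n\in\mathbb Z^2}\frac{g_n(\omega)}{\langle n\rangle^{1-\alpha}}e^{in\cdot x}, \tag{1.2}
$$
where the $g_n$ are independent complex Gaussians with $\mathbb Eg_n=\mathbb Eg_n^2=0$ and $\mathbb E|g_n|^2=1$. Almost surely, $u_0^\omega\in H^{-s}$ exactly when $s>\alpha$.

The deterministic theory for the nonlinearity $|u|^2$ stops at $L^2(\mathbb T^2)$: Liu and Oh [14] proved local well-posedness there, and Kishimoto [9] proved ill-posedness below it. Following Bourgain's approach to random data [2], Liu [13] proved that (1.1)–(1.2) is almost surely locally well-posed for $\alpha<\frac12$. He also showed that the variance of the second Picard iterate diverges for $\alpha\ge\frac34$. The range $\frac12\le\alpha<\frac34$ was left open in [13, Remark 1.6].

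The usual heuristics do not detect an obstruction in this range. The probabilistic scaling of Deng, Nahmod, and Yue [6] is critical at $\alpha=1$, and their analysis of high-high-to-low interactions [8] gives $\alpha=\frac34$. Divergence of a second iterate also occurs for wave equations [15]. The recent works [11, 12] go beyond such a divergence for the Benjamin–Bona–Mahony and wave equations by giving the data a vanishing amplitude, and Oh and Tzvetkov [16] interpret these results as ill-posedness. To our knowledge, none of the later work has narrowed the gap for (1.1).

In this paper, we close the gap on the side of ill-posedness.

### 1.2. Almost sure norm inflation

Let $\varphi:[0,\infty)\to[0,1]$ be non-increasing, Lipschitz on $[0,1]$, and zero on $(1,\infty)$, with $\varphi(0)=1$. The choice $\varphi=\mathbf 1_{[0,1]}$ is the truncation used in [13]. Let $u_N$ be the maximal smooth solution of (1.1) with
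$$
u_N(0)=\sum_nc_ng_ne^{in\cdot x},\qquad c_n=\varphi(|n|/N)\langle n\rangle^{\alpha-1}.
$$
For $\alpha>\frac12$, let $\Lambda$ be the Fourier multiplier with symbol $\Lambda_0=0$ and
$$
\Lambda_n=\frac{\mu N^{2\alpha-1}}{|n|}\quad(n\ne0),\qquad \mu=2\pi\int_0^1\varphi(r)^2r^{2\alpha-2}\,dr .
$$

**Theorem 1.1.** *Let $\frac12<\alpha<1$. There is $\kappa=\kappa(\alpha,\varphi)>0$ such that the following holds with $T_N=\kappa N^{1-2\alpha}\log N$. For each $s>\alpha$ there is $\delta_s>0$ such that, almost surely, for all large $N$ the solution $u_N$ exists on $[-T_N,T_N]$ and*
$$
\sup_{|t|\le T_N}\big\|u_N(t)-\operatorname{Re}u_0^\omega-ie^{|t|\Lambda}\operatorname{Im}u_0^\omega\big\|_{H^{-s}}\le N^{-\delta_s}. \tag{1.3}
$$
*In particular, almost surely, for every $n\neq0$,*
$$
\lim_{N\to\infty}N^{-\mu\kappa/|n|}\,|\mathcal F_xu_N(\pm T_N,n)|=\frac{|g_n-\overline{g_{-n}}|}{2\langle n\rangle^{1-\alpha}}>0. \tag{1.4}
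$$

Since $T_N\to0$, almost surely no subsequence of $\{u_N\}$ is bounded in $C([0,\tau];\mathcal D'(\mathbb T^2))$ for any $\tau>0$. Stability under frequency truncation, which is part of the definition of probabilistic well-posedness (see [16]), therefore fails. The theorem concerns the solutions themselves, with the standard approximation of the data. It is thus also new for $\frac34\le\alpha<1$, where [13] treats only the second iterate.

Let us describe the mechanism informally. A low-frequency function $v$ and the high-frequency random wave $z$ produce, through $z\bar v$, a wave $\psi$ that is correlated with $z$. The term $2\operatorname{Re}(\psi\bar z)$ then returns to low frequencies with average close to $-\Lambda\operatorname{Im}v$. Hence $\partial_t\operatorname{Im}v\approx\Lambda\operatorname{Im}v$. The size of $\Lambda$ comes from summing $c_k^2$ along a line, and this sum is unbounded precisely when $\alpha\ge\frac12$.

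This average is a linear response of the kind studied for the Hartree equation near homogeneous states by Lewin and Sabin [10] and by Collot and de Suzzoni [5]. There the potential is real and two contributions largely cancel. Here the potential $\bar v$ is complex, and its imaginary part survives.

To prove the theorem, we use a second order expansion around $z$. The linearized operator is not small on $[0,T_N]$. We show that all of it is small except for one loop from low to high frequencies and back, and we invert this loop explicitly.

**Remark 1.2.** The zero mode $g_0$ contributes the term $\overline{g_0}z$ to $|z|^2$, and this term has no smoothing. In the well-posedness theorem of [13], one should therefore first make the change of unknown (2.2) below. This supplies the restriction $n_2\neq0$ needed in [13, Lemma 2.6(i)] and does not affect the range $\alpha<\frac12$. Our proofs do not use that theorem.

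### 1.3. Divergence of the third Picard iterate

Let $\mathcal IF(t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'$, and set
$$
z_N^{(1)}=e^{it\Delta}u_N(0),\qquad z_N^{(2)}=-i\mathcal IP_{\ne0}|z_N^{(1)}|^2,\qquad z_N^{(3)}=-i\mathcal IP_{\ne0}\big(z_N^{(1)}\overline{z_N^{(2)}}+z_N^{(2)}\overline{z_N^{(1)}}\big).
$$

**Proposition 1.3.** *Let $\alpha\ge\frac12$, $n\ne0$, and $t\neq0$. Then $|\mathcal F_xz_N^{(3)}(t,n)|\to\infty$ in $L^2(\Omega)$-norm and in probability as $N\to\infty$.*

Thus ill-posedness in the sense of [13], namely divergence of a Picard iterate, holds for every $\alpha$ outside the well-posed range.

**Remark 1.4.** At $\alpha=\frac12$, and for $\alpha\geq1$, we prove only Proposition 1.3 and make no claim about the solutions $u_N$. At $\alpha=\frac12$ the expected growth rate is $\log N$, which is too small to absorb the $N^\varepsilon$ losses in our estimates.

### 1.4. Organization of the paper

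Section 2 contains the notation and preliminary lemmas, and Section 3 the bilinear estimates. In Section 4 we invert the linearized operator. Theorem 1.1 is proved in Section 5 and Proposition 1.3 in Section 6.

## 2. Notations and preliminary lemmas

### 2.1. Notations

In Sections 2–5, we fix $\frac12<\alpha<1$, take $N$ large, and set
$$
\delta=\frac{(2\alpha-1)(1-\alpha)}{25},\qquad\kappa=\frac{(1-\alpha)\delta}{2\mu},\qquad T=T_N,\qquad L=T^{-1},\qquad K=N^\delta,\qquad J=K^4 .
$$
Then
$$
K^{40}\le L^{2-2\alpha}\le L\le N,\qquad E:=e^{\mu N^{2\alpha-1}T}=K^{(1-\alpha)/2}. \tag{2.1}
$$
We write $a\lessapprox b$ if $a\le C_\varepsilon N^{C\varepsilon}b$, where $C$ is independent of $\varepsilon$. The number $\varepsilon>0$ is chosen last. For example, $N^{2\alpha-1}\lessapprox L$. An event is *overwhelming* if its complement has probability $O(e^{-N^c})$ for some $c>0$.

The mean $\gamma=g_0$ of $u_N$ is conserved. We condition on $\gamma$ and allow constants to depend on it. Writing
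$$
u_N=\gamma+e^{-i\bar\gamma t}w, \tag{2.2}
$$
we find that $w$ has mean zero and solves
$$
i\partial_tw+\Delta w=\theta P_{\neq0}|w|^2+\theta_1\bar w,\qquad\theta=e^{i\gamma t},\quad\theta_1=\gamma e^{2it\operatorname{Re}\gamma}.
$$
Define
$$
\mathcal Q(v_1,v_2)=-i\mathcal I\big(\theta P_{\ne0}(v_1\overline{v_2})\big),\qquad\mathcal Cv=-i\mathcal I(\theta_1\bar v).
$$
We split $e^{it\Delta}w(0)=z_0+z$, where $z_0$ has frequencies $0<|k|\le K$ and $z=e^{it\Delta}\zeta$ with $\zeta_k=c_kg_k\mathbf 1_{|k|>K}$. Then
$$
w=z_0+z+\mathcal Q(w,w)+\mathcal Cw. \tag{2.3}
$$
We also put
$$
y=\mathcal Q(z,z),\qquad\mathcal Lv=\mathcal Q(z,v)+\mathcal Q(v,z),\qquad\Pi=P_{\{0<|n|\le J\}},\qquad\Pi^\perp=1-\Pi .
$$
Unless stated otherwise, functions have mean zero and frequency variables are non-zero. We identify a function on $\mathbb T^2$ with its sequence of Fourier coefficients. The letters $M,M'$ in sums denote dyadic numbers.

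### 2.2. Fourier restriction norm method

Let $\mathcal H$ be $H^2(\mathbb T^2)$ with the norm $\|a\|=\|\langle n/N\rangle^2a_n\|_{\ell^2}$. Products satisfy $\|ab\|\lesssim N\|a\|\|b\|$. Set
$$
\widetilde F(\sigma)=\int e^{-i\sigma t}e^{-it\Delta}F(t)\,dt,\qquad\|F\|_{X^r}=\|\langle\sigma\rangle^r\widetilde F(\sigma)\|_{L^2_\sigma\mathcal H}.
$$
Let $X$ be the restriction of $X^{\frac12+\varepsilon}$ to $[0,T]$. We use the standard facts $X\subset C([0,T];\mathcal H)$ and $\|\mathcal IF\|_X\lesssim\|F\|_{X^{-1/2+\varepsilon}}$; see [18, Section 2.6]. Norms of operators on functions of $(t,x)$ refer to real-linear maps $X\to X$.

Splitting the $\sigma$-integral at $|\sigma|=N^{100}$ gives
$$
\|\mathcal IF\|_X\lessapprox\sup_\sigma\|\widetilde F(\sigma)\|+N^{-25}\|F\|_{L^2\mathcal H}. \tag{2.4}
$$
Applying this to $\mathbf 1_{[0,T]}F$, we obtain
$$
\|\mathcal IF\|_X\lessapprox T^{1/2}\|F\|_{L^2([0,T];\mathcal H)}\le T\|F\|_{L^\infty([0,T];\mathcal H)}. \tag{2.5}
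$$

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. On $[0,T]$ we may replace $\theta$ in $\mathcal Q$ by $\eta(t)=\chi(t/T)\theta(t)$, and $|\widehat\eta(\xi)|\lesssim_rT\langle T\xi\rangle^{-r}$ for all $r$. Define
$$
Q_\sigma(a,b)_n=\sum_k\widehat\eta(\sigma+2n\cdot k)\,a_{n+k}\overline{b_k}\qquad(n\ne0).
$$
A *wave with profile $a$* is a function $e^{i\tau t}e^{it\Delta}a$ with $\tau\in\mathbb R$. For waves $v_1,v_2$ with profiles $a,b$ and parameters $\tau_1,\tau_2$, the transform of $\eta P_{\ne0}(v_1\overline{v_2})$ is $Q_{\sigma-\tau_1+\tau_2}(a,b)$. Hence (2.4) gives
$$
\|\mathcal Q(v_1,v_2)\|_X\lessapprox\sup_\sigma\|Q_\sigma(a,b)\|+N^{-20}\|a\|\|b\|. \tag{2.6}
$$
An element $v\in X$ has an extension which is a superposition of waves with profiles $\widetilde v(\tau)$, where $\int\|\widetilde v(\tau)\|d\tau\lesssim\|v\|_X$. So bounds for $Q_\sigma$ that are uniform in $\sigma$ transfer to $\mathcal Q$.

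We use a separate representation for $y$. With $y^\sigma=Q_\sigma(\zeta,\zeta)$,
$$
y(t)=\frac{-i}{2\pi}\int\frac{e^{i\sigma t}-1}{i\sigma}\,e^{it\Delta}y^\sigma\,d\sigma. \tag{2.7}
$$
On $[0,T]$, the fraction is the Fourier transform of a measure of mass $O(\langle\sigma\rangle^{-1})$. When $\max_{|k|\le N}|g_k|\le N$, the decay of $\widehat\eta$ gives $\int_{|\sigma|>N^3}\|y^\sigma\|d\sigma\lesssim N^{-100}$. Up to this negligible part, $y$ is a superposition of waves with profiles $y^\sigma$, $|\sigma|\le N^3$, and total mass $O(\log N)$.

### 2.3. Counting estimates

A *window* is an interval of length $L$. We write $\beta(m)=|\widehat\eta(\sigma+2m)|$, and all bounds below are uniform in $\sigma$. For a partition of $\mathbb R$ into windows $I$,
$$
\sum_I\sup_I\beta\lesssim T.
$$
It therefore suffices to treat $\beta=T\mathbf 1_I$ in sums with non-negative terms. For $n\ne0$, write $n=dn'$ with $d\in\mathbb N$ and $n'$ primitive. The next lemma refines counting estimates from [6, 13] by keeping track of $n'$.

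**Lemma 2.1.** *Let $I$ be a window, $m\in\mathbb Z$, and $M,M'\ge1$. In (ii) and (iii), restrict all frequencies to size at most $N^{21}$.*

*(i) Given $n\neq0$, the number of $k$ in a ball of radius $M$ with $n\cdot k\in I$ is bounded by a constant times each of*
$$
M\Big(1+\frac L{|n|}\Big)\qquad\text{and}\qquad\min(M,L)+\frac M{|n'|}+\frac{ML}{|n|}.
$$

*(ii) Given $p\in\mathbb Z^2$, the number of $k$ with $(p-k)\cdot k=m$ is $\lessapprox1$.*

*(iii) Choose two of the three vectors $n,k,n+k$. The number of pairs $n,k\neq0$ with $n\cdot k=m$ for which the chosen vectors have lengths at most $M$ and $M'$ is $\lessapprox MM'$.*

*Proof.* (i) The points lie in a rectangle with sides $2M$ and $L/|n|$, which gives the first bound. They also lie on $O(1+L/d)$ lines, on each of which the spacing is $|n'|$. This gives $O(L+M/|n'|+ML/|n|)$. Using the first bound when $M\le L$, we get the second.

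(ii) The equation reads $|2k-p|^2=|p|^2-4m$, and the divisor bound applies.

(iii) Let $M\le M'$. If the vector of length at most $M$ is $n+k$, then (ii) gives $\lessapprox M^2$. Otherwise we may assume by symmetry that it is $n$. The count is then
$$
\lesssim\sum_{0<|n|\le M}(1+M'/|n'|)\lesssim MM'\log(2M).\qquad\square
$$

Define
$$
f(k)=(K+|k|)^{2\alpha-2}\mathbf 1_{|k|\le2N},\qquad\rho_0(n)=\frac T{|n'|}+\frac1{|n|},\qquad\rho=T^{3-2\alpha}+\rho_0 .
$$
Then $\mathbb E|\zeta_k|^2\lesssim f(k)$ and $\rho(n)\lesssim T+|n|^{-1}$. We call a non-negative sequence $W$ *admissible* if $W\lessapprox f\rho$ and $\sum_nW(n)\lessapprox L$.

**Lemma 2.2.** *Uniformly in $n\ne0$ and $p\in\mathbb Z^2$, with $|p|\le N^{21}$ in (2.10),*
$$
T\sum_k\beta(n\cdot k)f(k+p)\lessapprox\rho(n), \tag{2.8}
$$
$$
\sum_{k\neq-p}\beta(n\cdot k)\frac{f(k+p)}{|k+p|}\lessapprox K^{2\alpha-2}\big(T+|n|^{-1}\big), \tag{2.9}
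$$
$$
T\sum_k\beta((p-k)\cdot k)f(k)\lessapprox T^{2-\alpha}. \tag{2.10}
$$
*If $p_1,p_2$ denote two different vectors among $n,k,n+k$, then*
$$
T\sum_{n,k}\beta(n\cdot k)f(p_1)f(p_2)\lessapprox L. \tag{2.11}
$$
*Finally, $\sum_nf(n)/|n'|\lessapprox L$, and every admissible $W$ satisfies*
$$
\sum_nW(n)\rho(n)\lessapprox K^{2\alpha-2}. \tag{2.12}
$$

*Proof.* By Lemma 2.1(i), the left side of (2.8) is at most a constant times
$$
T^2\sum_{M\lesssim N}M^{2\alpha-2}\Big(\min(M,L)+\frac M{|n'|}+\frac{ML}{|n|}\Big)\lesssim T^{3-2\alpha}+TN^{2\alpha-1}\rho_0(n).
$$
For (2.9), use $f\le K^{2\alpha-2}$ and the first bound of Lemma 2.1(i) on each dyadic shell. By Lemma 2.1(ii), the left side of (2.10) is
$$
\lessapprox T^2\sum_MM^{2\alpha-2}\min(M^2,L)\lesssim T^{2-\alpha}.
$$
Since $\sum_m\beta(m)\lesssim1$, Lemma 2.1(iii) bounds the left side of (2.11) by $T\sum_{M,M'\lesssim N}(MM')^{2\alpha-1}\lessapprox L$.

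Summing over $d$ first, we get
$$
\sum_n\frac{f(n)}{|n'|}\lesssim N^{2\alpha-1}\sum_{|n'|\le2N}|n'|^{-2}\lessapprox L.
$$
It follows that $\sum f\rho_0\lessapprox L$ and $\sum f\rho_0^2\lessapprox T+K^{2\alpha-2}$. Therefore
$$
\sum W\rho\lessapprox T^{3-2\alpha}\Big(\sum W+\sum f\rho_0\Big)+\sum f\rho_0^2\lessapprox T^{2-2\alpha}+T+K^{2\alpha-2},
$$
and (2.12) follows from (2.1). $\square$

### 2.4. Tools from stochastic analysis

**Lemma 2.3.** *Each of the following holds with overwhelming probability.*

*(i) If $Y$ is a polynomial of degree at most $3$ in the $g_k,\overline{g_k}$, then $|Y|^2\lessapprox\mathbb E|Y|^2$.*

*(ii) Consider a matrix with at most $N^{100}$ rows and columns and entries $m_{ij}g_{\pi(i,j)}$, where the $m_{ij}$ are deterministic. Suppose that each Gaussian occurs at most once in each row and each column. Then its squared operator norm is $\lessapprox\max_i\sum_j|m_{ij}|^2+\max_j\sum_i|m_{ij}|^2$.*

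*Proof.* Part (i) follows from $\|Y\|_{L^p}\lesssim p^{3/2}\|Y\|_{L^2}$; see [17, Theorem I.22]. For (ii), we use [19, Theorem 1.5]: for independent standard real Gaussians $\xi_l$ and $d_1\times d_2$ matrices $B_l$,
$$
P\Big(\Big\|\sum\xi_lB_l\Big\|\ge\lambda\Big)\le(d_1+d_2)e^{-\lambda^2/2V},\qquad V=\max\Big(\Big\|\sum B_lB_l^*\Big\|,\Big\|\sum B_l^*B_l\Big\|\Big).
$$
Separate the real and imaginary parts of the $g_k$. Both sums in $V$ are then diagonal, and their entries are the row and column sums in the statement. $\square$

Part (ii) is the first order case of the random tensor estimate of [7]; see [3] for the approach through matrix inequalities.

We apply Lemma 2.3 to polynomially many quantities depending on real parameters $\sigma,\sigma',t,t'$. When $\max_{|k|\le N}|g_k|\le N$, these quantities have Lipschitz constant $O(N^{100})$ and are $O(N^{-100})$ for $|\sigma|\ge N^{50}$. A union bound over a net of mesh $N^{-200}$ makes the estimates uniform in the parameters, up to an additive $O(N^{-100})$. We use this without further comment. In particular, we assume that $|g_k|\lessapprox1$ for $|k|\le N$, so that $|\zeta_k|^2\lessapprox f(k)$.

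## 3. Bilinear estimates

We begin with deterministic bounds. When one input has frequency at most $2N$, the weights $\langle\cdot/N\rangle^2$ of the output and of the other input are comparable, so we may work in $\ell^2$. Part (ii) below uses the geometry of the level sets of $n\cdot k$, as does [14], together with a $TT^*$ argument in the style of [2].

**Lemma 3.1.** *(i) We have $\|Q_\sigma(a,b)\|\lessapprox T^{1/2}\|a\|\|b\|$, and hence $\|\mathcal Q(v_1,v_2)\|_X\lessapprox T^{1/2}\|v_1\|_X\|v_2\|_X$.*

*(ii) If one of $a,b$ is supported in $L^{3/4}<|\cdot|\le2N$ and the other in $|\cdot|\le N^{20}$, then $\|Q_\sigma(a,b)\|\lessapprox T^{9/16}\|a\|\|b\|$.*

*(iii) If $a$ is supported in $|\cdot|>N^{20}$ and $b$ in $|\cdot|\le2N$, then $\|Q_\sigma(a,b)\|\lesssim T^{3/4}\|a\|\sup_\ell\|b\|_{\ell^2(\ell)}$, where $\ell$ ranges over lines.*

*(iv) If $v_1$ has frequencies at most $2N$ and $v_2$ has frequencies greater than $N^{20}$, then $\|\mathcal Q(v_1,v_2)\|_X\lessapprox N^{-9}\|v_1\|_X\|v_2\|_X$.*

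*Proof.* (i) Bourgain's estimate [1] states that $\|e^{it\Delta}a\|_{L^4([-1,1]\times\mathbb T^2)}\lesssim M^\varepsilon\|a\|_{\ell^2}$ if $a$ is supported in any ball of radius $M$. Decompose the factor of higher frequency into balls whose radius is the lower frequency $M$. Since $\sum_MM^\varepsilon\langle M/N\rangle^{-2}\lessapprox1$, orthogonality gives
$$
\|e^{it\Delta}a\,\overline{e^{it\Delta}b}\|_{L^2([-1,1];\mathcal H)}\lessapprox\|a\|\|b\|.
$$
Now apply the Cauchy–Schwarz inequality in $t$, using $\|\eta\|_{L^2}\lesssim T^{1/2}$.

(ii) In this case $\max(|n|,|k|)\ge L^{3/4}/2$. By dyadic decomposition and the symmetry between $n$ and $k$, it suffices to show that the matrix
$$
\mathsf A_{nk}=|a_{n+k}|\,\mathbf 1_{n\cdot k\in I}\,\mathbf 1_{|n|\sim M,\ |k|\lesssim M},\qquad L^{3/4}\lesssim M\lesssim N^{20},
$$
has norm $\lessapprox L^{7/16}\|a\|_{\ell^2}$. Lemma 2.1(ii) gives $\|\mathsf A\|_{HS}^2\lessapprox L\|a\|_{\ell^2}^2$. By Cauchy–Schwarz,
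$$
\|\mathsf A\|^4\le\sum_{n,\tilde n}\Big(\sum_k\mathsf A_{nk}\mathsf A_{\tilde nk}\Big)^2\le\|\mathsf A\|_{HS}^2\,\sup_{|n|\sim M}\sum_{\tilde n,k}\mathsf A_{\tilde nk}^2\mathbf 1_{n\cdot k\in I}.
$$
Fix $n$ and $p=\tilde n+k$, so that $|p|\lesssim M$. We count the $|k|\lesssim M$ for which both $n\cdot k$ and $(p-k)\cdot k$ lie in $I$.

Let $(r_1,r_2)$ be the coordinates of $k-p/2$ along and across $n$. The first condition confines $r_1$ to an interval of length $L/|n|$. Since $|r_1|\lesssim M$, it confines $r_1^2$ to an interval of length $O(L)$. The second condition confines $r_1^2+r_2^2$ to a window. Thus $r_2$ lies in two intervals of length $O(L^{1/2})$, and the count is $O((1+L/M)L^{1/2})=O(L^{3/4})$. This gives $\|\mathsf A\|^4\lessapprox L^{7/4}\|a\|_{\ell^2}^4$.

(iii) For fixed $n$, the points $|k|\le2N$ with $n\cdot k\in I$ lie in a rectangle of area less than $\frac12$, so they are collinear. For fixed $p=n+k$, the points $|k|\le 2N$ with $(p-k)\cdot k\in I$ are collinear for the same reason, because $p\cdot k\in I+[0,4N^2]$. Along a lattice line, $(p-k)\cdot k$ is a quadratic polynomial with leading coefficient at most $-1$. There are therefore $O(L^{1/2})$ such points. Now sum over $n$ the inequality
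$$
|Q_\sigma(a,b)_n|^2\le\sum_k\beta(n\cdot k)|b_k|^2\sum_{|k|\le2N}\beta(n\cdot k)|a_{n+k}|^2 .
$$

(iv) Here $|n\cdot k|\gtrsim N^{40}$. So the modulation $|\sigma|$ of $\eta v_1$, of $v_2$, or of the product is $\gtrsim N^{40}$. The corresponding weight in $X^{\pm\frac12+\varepsilon}$ gains at least $N^{-10}$. Estimate the product in $L^2\mathcal H$, with one factor in $L^2\mathcal H$ and the other in $L^\infty\mathcal H$. This loses a factor $N$, and multiplication by $\eta$ has norm $\lessapprox1$ on $X^{\frac12+\varepsilon}$. $\square$

**Proposition 3.2.** *With overwhelming probability, $\|\mathcal Q(z,\cdot)\|+\|\mathcal Q(\cdot,z)\|\lessapprox1$ and*
$$
\|\Pi^\perp\mathcal L\Pi^\perp\|+\|\Pi\mathcal Q(z,\Pi\,\cdot)\|+\|\mathcal Q(\Pi\,\cdot,z)\|\lessapprox K^{-2}.
$$

*Proof.* We have $\|z\|_X\lessapprox N^\alpha$ and $\sup_\ell\|\zeta\|^2_{\ell^2(\ell)}\lessapprox L$. By Lemma 3.1(iii) and (iv), inputs of frequency greater than $N^{20}$ contribute $\lessapprox T^{1/4}\le K^{-2}$.

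For the other inputs, apply Lemma 2.3(ii) to the matrices
$$
\big(\widehat\eta(\sigma+2n\cdot k)\zeta_{n+k}\big)_{n,k}\qquad\text{and}\qquad\big(\widehat\eta(\sigma+2n\cdot(p-n))\overline{\zeta_{p-n}}\big)_{n,p}.
$$
By (2.8), the row and column sums for the first matrix are $\lessapprox\rho(n)$ and $\lessapprox\rho(k)$. By (2.8) and (2.10), those for the second are $\lessapprox\rho(n)$ and $\lessapprox T^{2-\alpha}$. Now $\rho\lesssim1$ everywhere, and $\rho\lesssim J^{-1}=K^{-4}$ at frequencies greater than $J$. This proves the first assertion and the bound for $\Pi^\perp\mathcal L\Pi^\perp$.

Only frequencies at most $2J$ of $z$ enter $\Pi\mathcal Q(z,\Pi\,\cdot)$. By Lemma 3.1(i), its norm is $\lessapprox T^{1/2}J^\alpha$. Finally, the triangle inequality and (2.10) give
$$
\|Q_\sigma(\Pi a,\zeta)\|\lessapprox T^{1-\alpha/2}\sum_{|p|\le J}|a_p|\lesssim T^{1/2}J\|a\|.
$$
Both bounds suffice by (2.1). $\square$

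**Proposition 3.3.** *With overwhelming probability, the following hold.*

*(i) The sequences $|y^\sigma|^2$, $|\sigma|\le N^3$, are uniformly admissible. Moreover, $\|y\|_X\lessapprox L^{1/2}$, and $\|y\|_{L^\infty H^{-s}}\lessapprox K^{\alpha-1}$ for $s>\alpha$.*

*(ii) $\|\mathcal Q(y,\cdot)\|+\|\mathcal Q(\cdot,y)\|\lessapprox T^{1/16}$.*

*(iii) The function $\Xi=\mathcal Ly+\mathcal Q(y,y)+\mathcal C(z+y)$ satisfies $\|\Xi\|_X\lessapprox K^{\alpha-1}$.*

*Proof.* (i) For $n\ne0$, the variables $g_{n+k}\overline{g_k}$ are orthonormal in $k$. Hence
$$
V_\sigma(n):=\mathbb E|y_n^\sigma|^2\lesssim T\sum_k\beta(n\cdot k)f(n+k)f(k),
$$
and $V_\sigma(n)=0$ for $|n|>2N$. One of $k$ and $n+k$ has length at least $|n|/2$, so the corresponding factor is $O(f(n))$. By (2.8) and (2.11), $V_\sigma$ is admissible. By Lemma 2.3(i), so is $|y^\sigma|^2$.

The bound in $X$ follows from (2.6). The bound in $H^{-s}$ follows from (2.7) and $\sum f\rho\,|n|^{-2s}\lesssim T+K^{2\alpha-2}$.

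(ii) Let $a=y^{\sigma'}$, so that $\|a\|\lessapprox L^{1/2}$. Its part with frequencies at most $L^{3/4}$ has squared norm
$$
\lessapprox\sum_{|n|\le L^{3/4}}f\rho\lesssim TL^{3\alpha/2}+L^{3(2\alpha-1)/4}\lesssim L^{3/4}.
$$
Apply Lemma 3.1(i) to this part and Lemma 3.1(ii) to the rest. On inputs of frequency at most $N^{20}$, we get
$$
\|Q_\sigma(a,\cdot)\|+\|Q_\sigma(\cdot,a)\|\lessapprox T^{1/8}+T^{1/16}. \tag{3.1}
$$
Higher frequencies contribute $\lessapprox T^{1/4}$ by Lemma 3.1(iii) and (iv).

(iii) We estimate the terms of $\Xi$ in turn, using (2.6) and (2.7).

**The term $\mathcal Ly$.** Let $\beta'$ be the function $\beta$ with parameter $\sigma'$. In $Q_\sigma(\zeta,y^{\sigma'})_n$, the Gaussians occur as $g_{n+k}\overline{g_{k+j}}g_j$. Since $k\ne0$, the only Wick contraction is $j=n$. The second moment of the Wick ordered part is at most twice the sum of its squared coefficients. Therefore
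$$
\mathbb E\|Q_\sigma(\zeta,y^{\sigma'})\|^2\lesssim\sum_{n,k}\beta(n\cdot k)^2f(n+k)V_{\sigma'}(k)+\sum_nf(n)\Big(\sum_k\beta(n\cdot k)\beta'(n\cdot k)f(n+k)\Big)^2 .
$$
By (2.8), the first sum is $\lessapprox\sum V_{\sigma'}\rho$. By Cauchy–Schwarz and (2.8), the second is $\lessapprox\sum W\rho$, where
$$
W(n)=f(n)\sum_k\beta(n\cdot k)^2f(n+k).
$$
This $W$ is admissible by (2.8) and (2.11). So (2.12) bounds both sums by $K^{2\alpha-2}$.

In $Q_\sigma(y^{\sigma'},\zeta)_n$, the Gaussians occur as $g_{n+k+j}\overline{g_j}\,\overline{g_k}$. Since $n+k\neq0$, the only contraction is $j=-n$. Thus
$$
\begin{aligned}
\mathbb E\|Q_\sigma(y^{\sigma'},\zeta)\|^2\lesssim{}&\sum_pV_{\sigma'}(p)\sum_k\beta((p-k)\cdot k)^2f(k)\\
&+\sum_nf(n)\Big(\sum_k\beta(n\cdot k)\beta'(-|n|^2-n\cdot k)f(k)\Big)^2 .
\end{aligned}
$$
The first sum is $\lessapprox T^{1-\alpha}$ by (2.10). The second is $\lessapprox K^{2\alpha-2}$ as before, now with $W(n)=f(n)\sum_k\beta(n\cdot k)^2f(k)$. Applying Lemma 2.3(i) to each Fourier coefficient, we obtain $\|\mathcal Ly\|_X\lessapprox K^{\alpha-1}$.

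**The term $\mathcal Q(y,y)$.** Let $|a|^2$ and $|b|^2$ be admissible. Split $b=b^{(1)}+b^{(2)}$, where $b^{(1)}$ is the restriction of $b$ to $\{|k'|\le K\}$. Then
$$
\|b^{(1)}\|^2\lessapprox TK\sum_k\frac{f(k)}{|k'|}+\sum_{|k'|\le K}\sum_{d\geq1}d^{2\alpha-3}\lessapprox K^2 .
$$
By (3.1), $\|Q_\sigma(a,b^{(1)})\|\lessapprox T^{1/16}K\le K^{-1}$.

Next, $|Q_\sigma(a,b^{(2)})_n|^2\le U_1(n)U_2(n)$, where
$$
U_1(n)=\sum_k\beta(n\cdot k)|a_{n+k}|^2,\qquad U_2(n)=\sum_k\beta(n\cdot k)|b^{(2)}_k|^2 .
$$
We have $|a_p|^2\lessapprox f(p)(T+|p|^{-1})$ and $|b_k^{(2)}|^2\lessapprox f(k)(T/K+|k|^{-1})$. So (2.8) and (2.9) give
$$
U_1(n)\lessapprox T+|n|^{-1},\qquad U_2(n)\lessapprox K^{2\alpha-2}(T+|n|^{-1}).
$$
Lemma 2.1(ii) also gives $\sum_nU_1(n)\lessapprox\|a\|^2\lessapprox L$. Splitting at $|n|=L$, we find
$$
\sum_nU_1U_2\lessapprox K^{2\alpha-2}\Big(T\sum_nU_1(n)+\sum_{|n|\le L}|n|^{-2}\Big)\lessapprox K^{2\alpha-2}.
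$$

**The term $\mathcal C(z+y)$.** By (2.5), $\|\mathcal Cv\|_X\lessapprox T\|v\|_X$, and so $\|\mathcal Cy\|_X\lessapprox T^{1/2}$. Let $\eta_1=\chi(t/T)\theta_1$, which satisfies the same bounds as $\eta$. The transform of $\eta_1\bar z$ at frequency $-k$ is $\widehat{\eta_1}(\sigma-2|k|^2)\overline{\zeta_k}$. Hence (2.4) and (2.10) with $p=0$ give $\|\mathcal Cz\|_X\lessapprox T^{1-\alpha/2}$. $\square$

## 4. The linearized operator

Write $\mathcal L=A+B+R$, where
$$
Av=\mathcal Q(z,\Pi v),\qquad B=\Pi\mathcal L,\qquad R=\Pi^\perp\mathcal L\Pi^\perp+\Pi^\perp\mathcal Q(\Pi\,\cdot,z)-\Pi A .
$$
Proposition 3.2 gives
$$
\|A\|+\|B\|\lessapprox1,\qquad\|R\|+\|\Pi A\|+\|B\Pi\|\lessapprox K^{-2}. \tag{4.1}
$$
We now compute $BA$. Its average is governed by the kernel
$$
\Gamma_n(t)=\sum_{k\in\mathbb Z^2}c_k^2e^{-2itn\cdot k}.
$$

**Lemma 4.1.** *For $0<|n|\le J$ and $h\in H^{\frac12+\varepsilon}(\mathbb R)$,*
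$$
\Big\|\int_0^t\Gamma_n(t-t')h(t')\,dt'-\frac{\Lambda_n}2h(t)\Big\|_{L^2(0,T)}\lessapprox T^{-1/2}K^{-10}\|h\|_{H^{1/2+\varepsilon}}.
$$

*Proof.* We first show that $D(t)=\int_0^t\Gamma_n-\frac12\Lambda_n$ satisfies
$$
|D(t)|\lessapprox t^{1-2\alpha},\qquad0<t\le T. \tag{4.2}
$$
Since $c_k$ is even, $\int_0^t\Gamma_n=\sum_kc_k^2\Theta(k)$ with $\Theta(\xi)=\sin(2tn\cdot\xi)/(2n\cdot\xi)$. Here
$$
|\Theta|\le t,\qquad|\nabla\Theta|\lesssim t^2|n|\langle tn\cdot\xi\rangle^{-1},\qquad t|n|\le1 .
$$
Compare the sum with $\int\varphi(|\xi|/N)^2|\xi|^{2\alpha-2}\Theta(\xi)\,d\xi$ on unit squares. The squares near the origin or meeting $|\xi|=N$ contribute an error $O(tN^{2\alpha-1})$. The other squares contribute
$$
\lesssim\int_{1\le|\xi|\le N}\Big(t|\xi|^{2\alpha-3}+\frac{t^2|n|\,|\xi|^{2\alpha-2}}{\langle tn\cdot\xi\rangle}\Big)d\xi\lesssim tN^{2\alpha-1}\log N\lessapprox1 .
$$
With $\lambda=2tN|n|$, the integral equals
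$$
\frac{N^{2\alpha-1}}{2|n|}\int_{\mathbb R}\Psi(r)\frac{\sin\lambda r}r\,dr,\qquad\Psi(r)=\int_{\mathbb R}\varphi\big(\sqrt{r^2+r_2^2}\big)^2(r^2+r_2^2)^{\alpha-1}dr_2 .
$$
The function $\Psi$ is even and non-increasing in $|r|$, and $\pi\Psi(0)=\mu$. Treating $|r_2|\le|r|$ directly and using the mean value theorem for $|r_2|>|r|$, we get $\Psi(0)-\Psi(r)\lesssim|r|^{2\alpha-1}$.

Thus $\Psi(r)=\int\mathbf 1_{|r|\le a}\,d\nu(a)$ for a positive measure $\nu$ of mass $\Psi(0)$ with $\nu([0,a])\lesssim a^{2\alpha-1}$. Since $\int_{-a}^a\frac{\sin\lambda r}rdr=\pi+O(\langle\lambda a\rangle^{-1})$, we obtain
$$
\int\Psi(r)\frac{\sin\lambda r}r\,dr=\mu+O(\lambda^{1-2\alpha}).
$$
This proves (4.2).

Now let $m(\sigma)=\int_0^T\Gamma_n(t)e^{-i\sigma t}dt$. Integration by parts and (4.2) give
$$
\big|m(\sigma)-\tfrac12\Lambda_n\big|\le|D(T)|+|\sigma|\int_0^T|D|\,dt\lessapprox L\,T^{2-2\alpha}\langle T\sigma\rangle .
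$$
On the other hand, summing the first bound of Lemma 2.1(i) over dyadic shells and windows gives
$$
|m(\sigma)|\lesssim T\sum_kc_k^2\langle T(\sigma+2n\cdot k)\rangle^{-1}\lessapprox N^{2\alpha-1}\lessapprox L .
$$
Interpolating and using (2.1), we get $|m(\sigma)-\frac12\Lambda_n|\lessapprox LK^{-10}\langle T\sigma\rangle^{1/4}$.

On $[0,T]$, the integral in the statement is the convolution of $\mathbf 1_{[0,T]}\Gamma_n$ with $h_T=\mathbf 1_{[0,T]}h$. We have $\|h_T\|_{L^2}\lesssim T^{1/2}\|h\|_{H^{1/2+\varepsilon}}$. We also have $\|h_T\|_{H^{1/4}}\lessapprox T^{1/4}\|h\|_{H^{1/2+\varepsilon}}$, by time localization [18, Lemma 2.11] and the boundedness of sharp cutoffs on $H^{1/4}$. Plancherel's theorem completes the proof. $\square$

Define
$$
\mathcal Mv(t)=i\int_0^t\Lambda\operatorname{Im}\Pi v(t')\,dt' .
$$
Then $\mathcal Mv=i\mathcal I(\Lambda\operatorname{Im}\Pi v-\Delta\mathcal Mv)$, and (2.5) gives
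$$
\|\mathcal Mv-i\mathcal I(\Lambda\operatorname{Im}\Pi v)\|_X\lessapprox TJ^2\|v\|_{L^\infty\mathcal H},\qquad\|\mathcal Mv\|_X\lessapprox\|v\|_{L^\infty\mathcal H}. \tag{4.3}
$$

**Proposition 4.2.** *With overwhelming probability, $\|BA-\mathcal M\|\lessapprox K^{-2}$.*

*Proof.* We may assume that $v=\Pi v$ and $\|v\|_X\le1$. With $\psi=Av$,
$$
BAv=-i\mathcal I\big(2\theta\operatorname{Re}\Pi(\psi\bar z)\big). \tag{4.4}
$$
For $0<|n|\le J$,
$$
\mathcal F_x(\psi\bar z)(t,n)=-i\sum_{0<|j|\le J}\int_0^tZ_{nj}(t,t')\,\theta(t')\,\mathcal F_x\bar v(t',j)\,dt',
$$
where
$$
Z_{nj}(t,t')=\sum_{p\ne0}e^{-i(t-t')|p|^2}\mathcal F_xz(t',p-j)\,\overline{\mathcal F_xz(t,p-n)} .
$$
The variance of $Z_{nj}$ is $\lesssim\sum f^2\lesssim N^{4\alpha-2}\lessapprox L^2$. Its expectation is
$$
\mathbb EZ_{nj}=\mathbf 1_{n=j}\,e^{-i(t-t')|n|^2}\sum_{|k|>K,\ k\ne-n}c_k^2e^{-2i(t-t')n\cdot k}.
$$
Restoring the omitted values of $k$ costs $O(K^2)$. By Lemma 2.3(i),
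$$
\big|Z_{nj}(t,t')-\mathbf 1_{n=j}\,e^{-i(t-t')|n|^2}\Gamma_n(t-t')\big|\lessapprox L .
$$
This error contributes $\lessapprox J^2TL=J^2$ to $\Pi(\psi\bar z)$ in $L^\infty\mathcal H$.

For the main term, extend $v$ in time and apply Lemma 4.1 to
$$
h_n(t)=\chi(t)e^{it|n|^2}\theta(t)\mathcal F_x\bar v(t,n).
$$
Conjugation shifts the modulation by $2|n|^2$, so $\sum_n\|h_n\|^2_{H^{1/2+\varepsilon}}\lesssim J^4$. Using also $\theta=1+O(T)$, we obtain
$$
\Big\|\Pi(\psi\bar z)+\frac i2\Lambda\bar v\Big\|_{L^2([0,T];\mathcal H)}\lessapprox T^{1/2}J^2+T^{-1/2}K^{-10}J^2\lesssim T^{-1/2}K^{-2}.
$$
Since $2\operatorname{Re}(-\frac i2\Lambda\bar v)=-\Lambda\operatorname{Im}v$, the claim follows from (4.4), (2.5), and (4.3). $\square$

The operator $G=(1-\mathcal M)^{-1}$ is given by
$$
Gv=v+i\int_0^te^{(t-t')\Lambda}\Lambda\operatorname{Im}\Pi v(t')\,dt'. \tag{4.5}
$$
Its norm on $L^\infty\mathcal H$ is $O(E)$. Since $G=1+\mathcal MG$, (4.3) gives $\|G\|\lessapprox E$ on $X$.

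**Corollary 4.3.** *With overwhelming probability, $S=(1+A)G(1+B)$ satisfies*
$$
\|S\|\lessapprox E,\qquad\|1-(1-\mathcal L)S\|\lessapprox EK^{-2}.
$$

*Proof.* The first bound follows from (4.1). For the second, write $\simeq$ for equality up to an operator of norm $\lessapprox EK^{-2}$. We have $A^2=A\Pi A$, $B^2=B\Pi B$, and $B\mathcal M=B\Pi\mathcal M$, and each has norm $\lessapprox K^{-2}$ by (4.1). Hence, by Proposition 4.2,
$$
\begin{aligned}
(1-\mathcal L)S&\simeq(1-B-BA-A^2)G(1+B)\simeq(1-\mathcal M-B)G(1+B)\\
&=(1-B-B\mathcal MG)(1+B)\simeq1-B^2\simeq1 .\qquad\square
\end{aligned}
$$

## 5. Proof of Theorem 1.1

The map $u(t)\mapsto\bar u(-t)$ preserves (1.1) and the law of the data, so it suffices to consider $t\ge0$. For each fixed $\gamma$, the Borel–Cantelli lemma shows that the estimates of Sections 3 and 4 hold almost surely for all large $N$. By Fubini's theorem, the same is true without conditioning. We fix such an $\omega$, and take $\varepsilon$ small in terms of $\alpha$ and $s$.

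**Existence.** Substituting $w=z+y+v$ in (2.3), we obtain
$$
(1-\mathcal L)v=z_0+\Xi+\mathcal N(v),\qquad\mathcal N(v)=\mathcal Q(y,v)+\mathcal Q(v,y)+\mathcal Q(v,v)+\mathcal Cv .
$$
We look for $v=Sq$. It is enough to solve
$$
q=z_0+\Xi+\big(1-(1-\mathcal L)S\big)q+\mathcal N(Sq). \tag{5.1}
$$
Here $\|z_0\|_X\lessapprox K^\alpha$ and $\|\Xi\|_X\lessapprox K^{\alpha-1}$. The last two terms of (5.1) vanish at $q=0$. By Corollary 4.3, Proposition 3.3(ii), and Lemma 3.1(i), their Lipschitz constant on the ball $\{\|q\|_X\le K\}$ is
$$
\lessapprox EK^{-2}+ET^{1/16}+E^2KT^{1/2}\lesssim EK^{-2}.
$$
For large $N$, the right side of (5.1) is therefore a contraction of this ball. Its fixed point satisfies
$$
\|q-z_0\|_X\lessapprox K^{\alpha-1}+EK^{-1}\lesssim K^{\alpha-1}.
$$
Through (2.2), we obtain a solution of (1.1) in $C([0,T];H^2)$. Since $H^2(\mathbb T^2)$ is an algebra, this solution is unique and remains smooth. It is therefore $u_N$.

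**Asymptotics.** Since $z_0=\Pi z_0$, (4.1) gives $\|Bz_0\|_X\lessapprox K^{\alpha-2}$. Hence
$$
\|v-(1+A)Gz_0\|_X\lessapprox EK^{\alpha-1}.
$$
Splitting $A=\Pi A+\Pi^\perp A$ and using $s>\frac12$, we get
$$
\|AGz_0\|_{L^\infty H^{-s}}\lessapprox(K^{-2}+J^{-s})EK^\alpha\lesssim EK^{\alpha-2}.
$$
Let $u_{\rm low}=P_{\{0<|n|\le K\}}u_0^\omega$. Then $\|z_0-u_{\rm low}\|_{L^\infty\mathcal H}\lessapprox(TK^2+K/N)K^\alpha$, and (4.5) gives
$$
Gu_{\rm low}=\operatorname{Re}u_{\rm low}+ie^{t\Lambda}\operatorname{Im}u_{\rm low}.
$$
Together with Proposition 3.3(i), these estimates yield
$$
\big\|y+v-\operatorname{Re}u_{\rm low}-ie^{t\Lambda}\operatorname{Im}u_{\rm low}\big\|_{L^\infty H^{-s}}\lessapprox EK^{\alpha-1}=K^{(\alpha-1)/2}.
$$

Almost surely $u_0^\omega\in H^{-(s+\alpha)/2}$, and $T\Lambda_n\le1$ for $|n|>K$. So both $z$ and the part of $\operatorname{Re}u_0^\omega+ie^{t\Lambda}\operatorname{Im}u_0^\omega$ with frequencies above $K$ are $O_\omega(K^{(\alpha-s)/2})$ in $L^\infty H^{-s}$. Finally, replacing $e^{-i\bar\gamma t}$ by $1$ in (2.2) costs $\lessapprox TEK^\alpha$, and the zero modes in (1.3) agree. Since $K=N^\delta$, this proves (1.3).

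The limit (1.4) follows because $e^{T\Lambda_n}=N^{\mu\kappa/|n|}$ and $\mathcal F_x(\operatorname{Im}u_0^\omega)(n)=(g_n-\overline{g_{-n}})/(2i\langle n\rangle^{1-\alpha})$. $\square$

## 6. Proof of Proposition 1.3

In this section, frequencies range over $\mathbb Z^2$ unless restricted. Let $a_n^{(l)}(t)=e^{it|n|^2}\mathcal F_xz_N^{(l)}(t,n)$. Then $a_n^{(1)}=c_ng_n$ and $a_0^{(2)}=0$. For $k,n\ne0$,
$$
a_k^{(2)}(t)=-i\sum_jc_{k+j}c_j\,g_{k+j}\overline{g_j}\int_0^te^{-2it'k\cdot j}dt',
$$
$$
a_n^{(3)}(t)=-i\int_0^t\sum_k\Big(a^{(1)}_{n+k}\overline{a_k^{(2)}(t')}+a_{n+k}^{(2)}(t')\overline{a_k^{(1)}}\Big)e^{-2it'n\cdot k}dt' .
$$
We correlate $a_n^{(3)}$ with $g_n$. The second product in the sum contains two conjugated Gaussians and one unconjugated Gaussian, so it is orthogonal to $g_n$. For the first product, $\mathbb E[g_{n+k}\overline{g_{k+j}}g_j\overline{g_n}]=\mathbf 1_{j=n}$ when $k\neq0$. Therefore
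$$
\mathbb E\big[a_n^{(3)}(t)\overline{g_n}\big]=c_n\sum_{k\ne0}c_{n+k}^2\int_0^t\!\!\int_0^{t'}e^{-2i(t'-t'')n\cdot k}dt''dt' .
$$
The real part of the double integral is $\frac12\big|\int_0^te^{-2it'n\cdot k}dt'\big|^2\ge0$. Let $n^\perp$ be the rotation of $n$ by a right angle. Keeping only $k=ln^\perp$ with $l\ge1$, we obtain
$$
\|a_n^{(3)}(t)\|_{L^2(\Omega)}\ge\frac{c_nt^2}2\sum_{l\ge1}c_{n+ln^\perp}^2 .
$$
As $N\to\infty$, each $c_k$ tends to $\langle k\rangle^{\alpha-1}$. The series $\sum_ll^{2\alpha-2}$ diverges for $\alpha\ge\frac12$, so the right side tends to infinity by Fatou's lemma.

The Carbery–Wright inequality [4] states that a non-zero real polynomial $Y$ of degree at most $3$ in independent Gaussians satisfies $P(|Y|\le\lambda\|Y\|_{L^2})\le C\lambda^{1/3}$, with an absolute constant $C$. Apply it to whichever of $\operatorname{Re}a_n^{(3)}(t)$ and $\operatorname{Im}a_n^{(3)}(t)$ has the larger $L^2$-norm. This gives divergence in probability. $\square$
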